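\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tav}{t_{\mathrm{av}}}
\newcommand{\one}{\mathbf{1}}

\title{The Order of the Convergence Time\\ of Binary Interval Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary interval consensus is a four-state algorithm by which the $n$ nodes of a network find out which of two opinions had the initial majority. We show that, for arbitrary contact rates and a lead of $k$ votes, its expected convergence time is $O(\sigma+M_k\log n)$. Here $\sigma$ is a mixing time, at most of the order of $\log n$ relaxation times, and $M_k$ is the median time for a random walk to collide with one of $k$ others.

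On every graph, this is the exact order of the worst case over all configurations, provided that $\log\log n\le k\le n^{1-\varepsilon}$. Examples show that this range is essentially the largest possible. The result strengthens the spectral bound of Draief and Vojnovi\'c for $k\le n/2$, as well as the later bounds in terms of meeting and relaxation times. On tori the gain over all three can be a power of $n$.
\end{abstract}

\section{Introduction}

Suppose that every node of a network holds a vote, $0$ or $1$, and that all nodes have to learn the majority through random pairwise interactions. The interval consensus algorithm of B\'en\'ezit, Thiran and Vetterli~\cite{BTV} does this without error, using four states per node. We ask how its running time depends on the network and on the lead $k$ of the majority.

Draief and Vojnovi\'c~\cite{DV} gave the bound $2(\log n+1)/\delta$ on the expected convergence time. Their parameter $\delta$ measures how fast a random walk is absorbed by $k$ traps that stand in the worst possible position. In the algorithm, however, the surplus votes move at random and spread out, and the bound can be too large by a factor of order $n/k$.

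We identify two time scales that together determine the convergence time. The first, $\sigma$, is the time in which random walks from all the nodes forget where they started. The second, $M_k$, is the time in which a random walk collides with one of $k$ independent ones. We prove an upper bound of order $\sigma+M_k\log n$ for all graphs and all $k$. We also prove a matching lower bound for all graphs when $\log\log n\le k\le n^{1-\varepsilon}$. The lower bound concerns the worst configuration with lead $k$, in which some nodes may be undecided.

\paragraph{Torus example} Take the four-dimensional torus with unit rates and $k$ of order $\sqrt n$. The bound of~\cite{DV} has order at least $n^{3/4}\log n$, and the bounds of~\cite{SCHK,RSSV} have order $n\log n$. We find that the worst-case expected convergence time is $\Theta(\sqrt n\log n)$. In this example the worst case is attained with no undecided nodes.

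\paragraph{Outline of the Paper} Section~\ref{sec:rel} reviews earlier results and Section~\ref{sec:alg} sets up the model. The two general bounds are stated and proved in Section~\ref{sec:gen}. Section~\ref{sec:app} evaluates them on examples, and Section~\ref{sec:conc} lists what remains open. The appendix contains the estimates of the parameters and the proofs for the examples.

\section{Related Work}\label{sec:rel}

Besides~\cite{DV}, two general bounds are close to ours. Shang, Cuff, Hui and Kulkarni~\cite{SCHK} bound the convergence time of binary and quantized consensus by $\log n$ times the worst expected meeting time of two tokens; see also~\cite{EB}. This does not use the lead. Rybicki, Solnerzik, Stietel and Vacus~\cite{RSSV} adapt the method of~\cite{DV} to obtain $O((n/k)\trel\log n)$, where $\trel$ is the relaxation time. Both bounds follow from Theorem~\ref{thm:up}. A polynomial bound for all graphs is given in~\cite{MNRS}, and faster algorithms with more states are given in~\cite{RSSV,RSV}.

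The first phase of the algorithm is a two-type annihilation process. For independent walks, such processes have been studied on lattices~\cite{BL}, on random regular graphs~\cite{CFR} and on regular expanders~\cite{HK}. The last two papers also treat predator--prey dynamics, which resemble our second phase.

Several of our tools come from elsewhere. The description by tokens, and the device of doubling the rate at which two tokens interact, appear in~\cite{SCHK,EB}. Lemma~\ref{lem:comp} is Liggett's comparison inequality~\cite[Chapter VIII]{Lig}. It was applied to space--time functionals in~\cite{GHM}, and a similar inequality is central to the analysis of load balancing in~\cite{SS}. Lemma~\ref{lem:period} is the standard hitting estimate for expander walks, proved with the decomposition of~\cite{RV}; compare the moving target lemma of~\cite{HK}. Our spectral estimate of $M_k$ is a second moment argument in the spirit of~\cite{Ald}, and our first lower bound uses a test function in the spirit of~\cite{Wil}. We also use the theorem of Caputo, Liggett and Richthammer~\cite{CLR}: on any finite weighted graph, the interchange process has the same spectral gap as the random walk.

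\section{Algorithm and Notation}\label{sec:alg}

Let $V$ be a set of $n\ge2$ nodes. Let $Q=(q_{xy})$ be a symmetric matrix of nonnegative rates, with zero diagonal, whose positive entries form a connected graph. Each edge $\{x,y\}$ has an independent Poisson clock of rate $q_{xy}$.

\paragraph{State update rules} The states are $0,e_0,e_1,1$, where $e_0$ and $e_1$ are the undecided states. When a clock rings, the states at the ends of its edge change by
\[
(0,1)\to(e_1,e_0),\qquad (e_0,1)\to(1,e_1),\qquad (e_1,0)\to(0,e_0),
\]
or by the mirror images of these rules. Any other pair of states is swapped.

The \emph{margin} is the number of nodes in state $0$ minus the number in state $1$. It is conserved, and we assume that it equals $k\ge1$. In the notation of~\cite{DV}, $k=(2\alpha-1)n$. The convergence time $T$ is the first time at which the states $1$ and $e_1$ are both absent. We write $T^*(k)$ for the maximum of $\E T$ over all initial configurations with margin $k$. If $\P(T>t)\le1/2$ for all these configurations, then $T^*(k)\le2t$ by the Markov property.

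\paragraph{Tokens} Place a labelled token on each node. When a clock rings, the two tokens on its edge \emph{meet} and exchange places. This is the interchange process. We let the tokens carry the states. A token is \emph{positive} in state $0$, \emph{negative} in state $1$, and \emph{neutral} otherwise. Positive and negative tokens are called \emph{live}. When a positive and a negative token meet, they annihilate, that is, both become neutral. A neutral token takes the opinion of any live token that it meets.

Give positive, neutral and negative tokens the signs $1,0,-1$. If the two signs on a ringing edge differ, one unit passes from the node with the larger sign to the other node. This map is monotone and preserves the sum. So, when two sign configurations use the same clocks, pointwise order is preserved and their $\ell^1$ distance does not increase.

\paragraph{Two time scales} A \emph{walk} is the Markov chain with jump rates $q_{xy}$. It is \emph{stationary} if it starts from the uniform distribution. Let $\Lambda$ be the Laplacian of $Q$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$. Let $P_t=e^{-t\Lambda}$ and $R_t=P_t-\Pi$, where all entries of $\Pi$ equal $1/n$. Define
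\[
\sigma=\min\Big\{t\ge0:\ \sum_{x,y\in V}|R_t(x,y)|\le\frac14\Big\}.
\]
Two paths \emph{collide} if they are at the same node at the same time. Given $j+1$ independent stationary walks, let $p_j(t)$ be the probability that the first collides with one of the others by time $t$. Define
\[
M_k=\min\{t\ge0:\ p_k(t)\ge1/2\}.
\]

\paragraph{Additional notation} Let $\trel=1/\lambda_2$, and let $\tav=\sum_{i\ge2}1/\lambda_i$ be the average hitting time. Let $\delta_k$ be the minimum, over sets $S$ of $k$ nodes, of the least eigenvalue of the principal submatrix of $\Lambda$ on $V\setminus S$. The parameter $\delta$ of~\cite{DV} is at most $\delta_k$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean norm and its operator norm.

\section{General Bounds for the Expected Convergence Time}\label{sec:gen}

We begin by relating the two time scales to spectral quantities. The proof is in Appendix~\ref{app:par}.

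\begin{lemma}\label{lem:par}
We have $\trel\le\sigma\le\trel\log(4n^2)$ and $M_k\le C(\trel+\tav/k)$. If $k\le n/2$, then $\trel+M_k\le C/\delta_k$.
\end{lemma}

Our main results are the following two theorems.

\begin{theorem}\label{thm:up}
For every $Q$ and every $1\le k\le n$,
\[
T^*(k)\le C\,(\sigma+M_k\log n).
\]
In particular, $T^*(k)\le C(\trel+\tav/k)\log n$.
\end{theorem}

\begin{theorem}\label{thm:low}
For every $\varepsilon\in(0,1/2]$ there are $c_\varepsilon>0$ and $n_\varepsilon$ such that, for all $n\ge n_\varepsilon$, every $Q$ and every $1\le k\le n^{1-\varepsilon}$,
\[
T^*(k)\ge c_\varepsilon\Big(\sigma+\min\Big\{1,\frac{k}{\log\log n}\Big\}M_k\log n\Big).
\]
\end{theorem}

By Lemma~\ref{lem:par}, Theorem~\ref{thm:up} implies the bound of~\cite{DV}, up to a constant, when $k\le n/2$. It implies the bound of~\cite{RSSV} because $\tav\le n\trel$. It implies the meeting time bound because $M_1$ and, by the coupling inequality, $\trel$ are at most a constant times the worst expected meeting time.

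The difficulty in the upper bound is that the positive tokens which survive are selected by the process itself. We deal with this by showing that \emph{every} set of $k$ tokens is a good moving trap (Lemma~\ref{lem:trap}). This first reduces the number of negative tokens to a level at which they seldom encounter one another. Each remaining negative token then often encounters live tokens, and most of these encounters must be with positive ones. This gives the bound $C(\trel+M_k)\log n$. To replace $\trel\log n$ by $\sigma$, we add a few clocks that remove the small bottlenecks of the graph.

\paragraph{Tightness of the bounds} For $\log\log n\le k\le n^{1-\varepsilon}$ the two theorems give
\[
T^*(k)=\Theta(\sigma+M_k\log n),
\]
with constants that depend only on $\varepsilon$. For smaller $k$ they agree within a factor $O(\log\log n)$. Proposition~\ref{pro:range} shows that the formula can fail whenever $k=n^{1-o(1)}$, and also when $2\le k=o(\log\log n/\log\log\log n)$.

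\subsection{Preliminary Lemmas}

Fix $\tau>0$ and let $\mu$ be the law of a stationary walk $X$ on $[0,\tau]$. For $\Gamma\subset V\times[0,\tau]$, let $\kappa(\Gamma)$ be the $\mu$-probability of visiting $\Gamma$. We identify a path, or a set of tokens, with the space--time points that it visits. Then $\kappa(X)\ge1/n$ and $p_j(\tau)=1-\E(1-\kappa(X))^j$. Hence
\begin{equation}\label{eq:p}
\tfrac12\,\E\min\{1,j\kappa(X)\}\le p_j(\tau)\le\E\min\{1,j\kappa(X)\}.
\end{equation}
A \emph{grid} consists of the multiples of $2^{-i}\tau$, for some $i$. Our paths are right-continuous step functions, so two paths that collide do so at a grid time once $i$ is large. We may therefore count only visits at grid times and then let $i\to\infty$.

\begin{lemma}\label{lem:comp}
Let $B_t$ be the set of positions at time $t$ of a set $B$ of tokens. For any symmetric rates and any $g\ge0$,
\[
\E\prod_{x\in B_t}g(x)\le\prod_{x\in B_0}P_tg(x).
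\]
Consequently, $B$ is no more likely to avoid a given finite family of paths than are independent walks started from $B_0$. Also, $\P(U\subset B_t)\le\prod_{x\in U}P_t(x,B_0)$ for all $U\subset V$.
\end{lemma}

\begin{proof}
Put $h=P_{t-s}g$. The derivative in $s$ of $\E\prod_{x\in B_s}h(x)$ is
\[
-\E\sum_{\{x,y\}\subset B_s}q_{xy}(h(x)-h(y))^2\prod_{z\in B_s\setminus\{x,y\}}h(z)\le0.
\]
The second claim follows by backward induction over the grid times. The third follows with $g=\one_{B_0}$, since the permutation at time $t$ has the same law as its inverse.
\end{proof}

Divide time into \emph{periods} of length $3\tau$, and call the middle third of a period its \emph{window}. Write $\kappa_r(B)$ for the value of $\kappa$ on the trajectories of $B$ in window $r$.

\begin{lemma}\label{lem:period}
Consider a Markov chain on a finite set $\Omega$ with symmetric rates and spectral gap at least $1/\tau$. Let $\varphi_r\in[0,1]$ be a function of its path in window $r$, with stationary mean $1-u_r$. The transition matrix of period $r$, weighted by $\varphi_r$, has norm at most $1-u_r/4$. Hence, from any initial state,
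\[
\E\prod_{r\le L}\varphi_r\le|\Omega|^{1/2}\exp\Big(-\frac14\sum_{r\le L}u_r\Big).
\]
For a stationary start the factor $|\Omega|^{1/2}$ can be omitted.
\end{lemma}

\begin{proof}
Use $P_\tau$ and $\Pi$ for the corresponding matrices on $\Omega$. The weighted matrix is $P_\tau KP_\tau$, where $0\le K\le P_\tau$ entrywise. Write $P_\tau=(\Pi+E)/2$, so that $\|E\|\le1$. Of the four terms in the expansion, $\Pi K\Pi$ has norm $1-u_r$ and the others have norm at most $1$.
\end{proof}

Applying this to $j+1$ independent walks, we obtain for $\tau\ge\trel$
\begin{equation}\label{eq:boost}
1-p_j(3L\tau)\le e^{-Lp_j(\tau)/4},\qquad M_j\le12\tau/p_j(\tau).
\end{equation}

The next lemma says that a small set of paths cannot be responsible for most collisions. Let $N(X)$ be the set of paths that collide with $X$, so that $\kappa(X)=\mu(N(X))$.

\begin{lemma}\label{lem:res}
For every measurable set $F$ of paths,
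\[
\mu\{X:\ \mu(N(X)\setminus F)<\kappa(X)/4\}\le4\mu(F).
\]
\end{lemma}

\begin{proof}
Work on a grid and let $Y$ have law $\mu$. Let $\vartheta$ be the first grid time at which the conditional probability of $\{Y\in F\}$, given the past of $Y$, exceeds $1/2$. Then $\P(\vartheta<\infty)\le2\mu(F)$.

Call $(z,s)$ \emph{bad} if $\P(\vartheta\le s\mid Y_s=z)>1/2$. Given $Y_s$, the past and the future of $Y$ are independent. Decomposing according to the last visit to a bad point gives
\[
\P(Y\text{ visits a bad point})\le2\P(\vartheta<\infty)\le4\mu(F).
\]

Now fix a path $X$ that visits no bad point, and decompose according to the last collision of $Y$ with $X$. With probability at least $\kappa(X)/2$, the paths collide and $\vartheta$ is later than their last collision. It is then also later than their first collision. Given the past at a first collision that precedes $\vartheta$, we have $Y\notin F$ with probability at least $1/2$. Thus $\mu(N(X)\setminus F)\ge\kappa(X)/4$.
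\end{proof}

\begin{lemma}\label{lem:trap}
Suppose that $\tau\ge\trel$ and $p_j(\tau)\ge p>0$. For every set $B$ of $j$ tokens, from any initial positions,
\[
\E\exp\Big(-\frac{16j}{p}\sum_{r\le L}\kappa_r(B)\Big)\le n^{j/2}e^{-pjL/32}.
\]
\end{lemma}

\begin{proof}
In each window, take an independent Poisson family of paths with intensity $(16j/p)\mu$. The left side is the probability that $B$ avoids all these paths. By Lemma~\ref{lem:comp} we may therefore replace the tokens by independent walks.

Reveal the walks one at a time. Say that a walk \emph{succeeds} in window $r$ if the earlier walks already have $\kappa_r>p/16$, or if adding it raises $\kappa_r$ by at least $p/(8j)$. The number of successes in window $r$ is at most $(16j/p)\kappa_r(B)$.

By~\eqref{eq:p}, $\mu\{X:\kappa(X)\ge p/(2j)\}\ge p/2$. Apply Lemma~\ref{lem:res} to the set $F$ of paths that collide with an earlier walk in window $r$. It shows that the stationary probability of success is at least $p/2-4p/16=p/4$, whatever the earlier walks are. Now apply Lemma~\ref{lem:period}, with $\varphi_r=1/e$ on success and $\varphi_r=1$ otherwise. Then $u_r\ge p/8$, so each walk contributes a factor at most $\sqrt n\,e^{-pL/32}$.
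\end{proof}

\subsection{Proof of Theorem~\ref{thm:up}}

\paragraph{Depletion of most negative tokens} If $j$ negative and $j$ positive tokens survive, then no token of the first set has met a token of the second. We bound the probability that two such sets exist.

\begin{lemma}\label{lem:bulk}
Suppose that $\tau\ge\trel$ and $p_j(\tau)\ge p>0$. The probability that there are two disjoint sets of $j$ tokens with no meeting between them by time $t$ is at most $(n^3e^{-cp^2t/\tau})^j$.
\end{lemma}

\begin{proof}
First let $A$ and $B$ be sets of $j$ tokens in two independent interchange processes. Condition on $B$ and apply Lemmas~\ref{lem:comp} and~\ref{lem:period} to $A$. The probability of no collision by time $3L\tau$ is at most
\[
n^{j/2}\,\E\exp\Big(-\frac j4\sum_{r\le L}\kappa_r(B)\Big)\le n^je^{-p^2jL/2048},
\]
by Lemma~\ref{lem:trap} and Jensen's inequality.

Consider the state space of pairs of disjoint sets of $j$ nodes. Let $H$ be the Laplacian of the moves of a single element to an unoccupied node. Let $W$ be the diagonal matrix with entries $\sum_{x\in A,y\in B}q_{xy}$. The process above, killed at the first collision, has generator $-(H+2W)$. Letting $L\to\infty$, we see that the least eigenvalue of $H+2W$ is at least $cp^2j/\tau$.

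Two sets of tokens in the same interchange process, killed when they meet, have generator $-(H+W)$. Since $H$ is positive semidefinite, the least eigenvalue of $H+W$ is at least half that of $H+2W$. There are at most $n^{2j}$ states, so each has survival probability at most $n^je^{-cp^2jt/\tau}$. A union bound over the states completes the proof.
\end{proof}

\paragraph{Depletion of the remaining tokens} Give each edge an independent \emph{silent} clock of rate $q_{xy}$, which has no effect on the process. Two tokens have a \emph{contact} when the ordinary or the silent clock of the edge between them rings. Given the past, each contact is a meeting with probability $1/2$.

For later use we also allow \emph{erasures}. Each ordinary ring may be marked, independently, with a probability that depends on the edge. After the update at a marked ring, any positive token on that edge changes to state $e_0$. The margin can now decrease.

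\begin{lemma}\label{lem:many}
Let $\beta=2^{-16}$ and $\tau\ge\max\{\trel,M_k\}$. Start from any configuration and fix a neutral token $v$. Let $J$ be the number of periods, among the first $L$, in which $v$ has a contact with a live token. Then
\[
\P(J<2\beta L\text{ and at least $k$ tokens are positive at time }3L\tau)\le2n^2e^{-cL}.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:trap} with $p=1/2$, Markov's inequality and a union bound. Except with probability $n^{3/2}e^{-L/128}$, every set $B$ of $k$ tokens satisfies
\begin{equation}\label{eq:all}
\sum_{r\le L}\kappa_r(B)\ge2^{-12}L=16\beta L.
\end{equation}

Construct the process from two independent copies of the ordinary clocks. An edge uses the first copy while it holds a live token, and the second copy otherwise. Let $\mathcal A$ be the $\sigma$-field of the first copy and its marks. It determines the trajectory of each token for as long as that token is live. If at least $k$ tokens are positive at the end, let $B$ consist of the $k$ with the smallest labels.

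Given $\mathcal A$, the token $v$ jumps between the nodes of neutral tokens at the rates $q_{xy}$. It is also displaced, by an injective map, when a live token moves. So its transition matrix $W_r$ for period $r$ has row and column sums at most $1$, and $\|W_r\|\le1$.

Let $K_r$ be the part of $W_r$ that comes from having no contact with a live token. Silent rings occur at the same rates as jumps of a walk onto live tokens. Hence $K_r$ is the matrix of a walk that is killed when it collides with a live token. Entrywise, this is at most the matrix of a walk killed only by $B$ and only in the window. By Lemma~\ref{lem:period}, $\|K_r\|\le1-\kappa_r(B)/4$. Therefore
\[
\E(2^{-J}\mid\mathcal A)\le\sqrt n\prod_{r\le L}\Big\|\frac{W_r+K_r}{2}\Big\|\le\sqrt n\exp\Big(-\frac18\sum_{r\le L}\kappa_r(B)\Big).
\]
If $B$ satisfies~\eqref{eq:all}, this gives $\P(J<2\beta L\mid\mathcal A)\le\sqrt n\,(2/e)^{2\beta L}$.
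\end{proof}

\begin{lemma}\label{lem:few}
There are absolute constants $p\in(0,1/20]$ and $C_1\ge1$ with the following property. Suppose that $\tau\ge C_1\trel$ and $p_\ell(\tau)<p$, where $\ell\ge1$. Fix a set $A$ of at most $\ell$ tokens, and count periods from time $\tau\log n$. The probability that some token has contacts with $A$ in at least $\beta L$ of the first $L$ periods is at most $2ne^{-L}$.
\end{lemma}

\begin{proof}
Put $\rho=2\ell/n$. By~\eqref{eq:p}, $\ell\le2pn$, so $\rho\le1/2$ and $5\ell\le n-1$. Rename the tokens by their positions at time $\tau\log n$. Then $A$ is a random set, independent of the later clocks. The entries of $P_{\tau\log n}$ are at most $2/n$, so Lemma~\ref{lem:comp} gives $\P(U\subset A)\le\rho^{|U|}$.

Let $x$ be a uniformly chosen token, and let $N_r$ be the set of tokens in contact with $x$ during period $r$. Call the period \emph{bad for $A$} if $|N_r|>1/\rho$ or $N_r\cap A\ne\emptyset$. It suffices to show that at least $\beta L$ periods are bad for $A$ with probability at most $2e^{-L}$.

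We first replace $A$ by a uniform set. Condition on $x$ and the later clocks. Let $N$ be the union of those $N_r$ that have size at most $1/\rho$, so that $|N|\le L/\rho$. Let $A'$ contain each token other than $x$ independently with probability $\rho$. For $U\subset N$ with $|U|\le\ell$,
\[
\P(A\cap N=U)\le\rho^{|U|}\le4^L\,\P(A'\cap N=U)\le2\cdot4^L\,\P(A'\cap N=U,\ |A'|\le5\ell).
\]
Here we used $(1-\rho)^{1/\rho}\ge1/4$, and then Markov's inequality for $|A'\setminus N|$. The number of bad periods is an increasing function of $A\cap N$. At the cost of a factor $2\cdot4^L$, we may thus replace $A$ by a uniform set $A''$ of $5\ell$ tokens other than $x$.

Now remove the conditioning. The probability $b$ that a given period is bad for $A''$ satisfies
\[
b\le6\,\E\min\{1,\rho|N_1|\}\le12\,\P(A'\cap N_1\ne\emptyset).
\]
Up to their first contact, $x$ and the set $A'$ evolve like a walk and a set of tokens independent of it, up to their first collision. Given the path $X$ of the walk during a time $\tau$, a set of density $\rho$ contains on average $2\ell\kappa(X)$ tokens that collide with it. Hence, by~\eqref{eq:p},
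\[
b\le36\,\E\min\{1,2\ell\kappa(X)\}\le144p.
\]

The positions of $x$ and $A''$ form a stationary chain with symmetric rates. Its spectral gap is at least $\lambda_2$, by~\cite{CLR}. Let $S$ be its transition matrix for one period, and let $D\le S$ be the part that comes from bad periods. Since $0\le D^{\mathsf T}\one\le1$, the product of the projection onto constants with $D$ has norm at most $\sqrt b$. So $\|SD\|\le\gamma$, where $\gamma=12\sqrt p+e^{-3C_1}$. Consequently, any $i$ pairwise non-adjacent periods are all bad with probability at most $\gamma^i$.

Any set of periods has a non-adjacent subset of at least half its size. The probability to be bounded is therefore at most $2\cdot4^L\cdot2^L\gamma^{\beta L/2}$. This is at most $2e^{-L}$ if $p$ is small and $C_1$ is large.
\end{proof}

\begin{proposition}\label{pro:rel}
Let $t\ge C(\trel+M_k)\log n$. From any configuration, with or without erasures,
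\[
\P(T>t\text{ and the margin at time $t$ is at least }k)\le n^{-2}.
\]
\end{proposition}

\begin{proof}
Put $\tau=C_1\trel+M_k$, and let $L$ be a large multiple of $\lceil\log n\rceil$. We work on the event that the margin remains at least $k$.

Let $j\le k$ be the least positive integer with $p_j(\tau)\ge p$. By Lemma~\ref{lem:bulk}, after time $C\tau\log n$ the set $A$ of negative tokens has at most $j-1$ elements, except with probability $n^{-10}$. If $A$ is not empty, wait for a time $\tau\log n$ and then run $L$ periods. Lemma~\ref{lem:few} applies with $\ell=j-1$.

Let $v$ be negative at the start of these periods. Compare the process with the one in which $v$ is made neutral at that moment, using the same clocks. As long as $v$ stays negative, all other signs agree in the two processes. Suppose that $v$ stays negative to the end. Outside the exceptional events of Lemma~\ref{lem:many}, for the second process, and of Lemma~\ref{lem:few}, it has at least $\beta L$ contacts with positive tokens. All of them must be silent, which has probability at most $2^{-\beta L}$.

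Once no negative token is left, run $L$ more periods. By Lemma~\ref{lem:many} and the same argument, each neutral token is very likely to meet a positive one, after which it stays in state $e_0$. Summing over the tokens, the total probability of failure is at most
\[
n^{-10}+2ne^{-L}+2n\,(2n^2e^{-cL}+2^{-\beta L})\le n^{-2}.\qedhere
\]
\end{proof}

\paragraph{Removal of small bottlenecks} The following lemma is used for both theorems.

\begin{lemma}\label{lem:aug}
For every $\tau>0$ there is a rate matrix $Q'\ge Q$ with relaxation time at most $\tau$ such that $\sum_{\{x,y\}}(q'_{xy}-q_{xy})\le e^{\sigma/\tau}/(4\tau)$.
\end{lemma}

\begin{proof}
Let $d_x=\sum_y|R_\sigma(x,y)|$, so that $\sum_xd_x\le1/4$. For $x\ne y$ put
\[
q'_{xy}=q_{xy}+e^{\sigma/\tau}(d_x+d_y)/(\tau n).
\]
For every $\lambda\ge0$ we have $1\le\tau\lambda+e^{\sigma/\tau}e^{-\sigma\lambda}$. So, if $\sum_xf(x)=0$,
\[
\|f\|^2\le\tau\langle f,\Lambda f\rangle+e^{\sigma/\tau}\langle f,R_\sigma f\rangle\le\tau\langle f,\Lambda f\rangle+e^{\sigma/\tau}\sum_xd_xf(x)^2.
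\]
Since $f(x)^2\le\frac1n\sum_y(f(x)-f(y))^2$, the right side is at most $\tau\langle f,\Lambda'f\rangle$, where $\Lambda'$ is the Laplacian of $Q'$.
\end{proof}

We realize $Q'$ by adding independent \emph{extra} clocks, and use primes for its quantities. A token is \emph{touched} when an extra clock rings on an edge at its position. Until then it has the same trajectory under $Q$ and $Q'$. A stationary token is touched at a mean rate of at most $e^{\sigma/\tau}/(2\tau n)$.

\paragraph{Completion of the proof} For bounded $n$ the theorem follows from Proposition~\ref{pro:rel}, because $\trel\le\sigma$. So let $n$ be large. Take $Q'$ from Lemma~\ref{lem:aug} with $\tau=M_k+8\sigma/\log n$. Then $e^{\sigma/\tau}\le n^{1/8}$.

Let $F$ be the set of paths on $[0,\tau]$ that are touched with probability more than $1/2$. Then $\mu(F)=o(1)$, and $\mu'\ge\mu/2$ outside $F$. By Lemma~\ref{lem:res}, $\kappa'(X)\ge\kappa(X)/8$ outside a set of $\mu$-measure $o(1)$. With $k'=\lceil k/2\rceil$, it follows from~\eqref{eq:p} that $p'_{k'}(\tau)\ge1/128-o(1)$. Hence $M'_{k'}\le C\tau$, by~\eqref{eq:boost}. So Proposition~\ref{pro:rel} holds for $Q'$ and $k'$ with $t=C\tau\log n$.

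We run the original process for four rounds of length $\sigma+t$. At the start of a round we declare at most $2\sqrt n$ tokens \emph{protected}. After time $\sigma$ we start a \emph{copy} from the current configuration. The copy uses the ordinary and the extra clocks for time $t$. The round is \emph{successful} if at most $n^{1/4}$ extra rings occur in this time, no protected token is touched, and the copy avoids the event in Proposition~\ref{pro:rel}.

The expected number of extra rings is $O(n^{1/8}\log n)$. After time $\sigma$, the total variation distances of the token positions from uniform sum to at most $1/8$. So a protected token is touched with total probability at most $1/8+O(n^{-3/8}\log n)$. Each round is therefore successful with conditional probability at least $7/8-o(1)$, and all four are successful with probability at least $1/2$. We now specify the rounds and assume that they succeed.

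In round 1 no token is protected, and the copy converges. An extra ring increases the $\ell^1$ distance between the two sign configurations by at most $2$. So the original process ends with at most $2n^{1/4}$ negative tokens.

In rounds 2, 3 and 4 the extra rings are marked, so that they cause erasures in the copy. If $k\le\sqrt n$, we protect all positive tokens, and none is erased. If $k>\sqrt n$, at most $2n^{1/4}$ are erased. In both cases the margin of the copy stays at least $k'$, so the copy converges.

In round 2 we also protect the negative tokens. Extra rings can then only lower the signs of the copy. By monotonicity these stay below the signs of the original process, which thus ends with no negative token.

In round 3, every untouched token in state $e_1$ meets a positive token in the copy. That positive token has not been touched before, so the same meeting takes place in the original process. At most $2n^{1/4}$ tokens remain in state $e_1$. In round 4 we protect these too, and the same argument shows that none remains.

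Hence $T^*(k)\le8(\sigma+t)\le C(\sigma+M_k\log n)$. The second assertion of the theorem follows from Lemma~\ref{lem:par}.\qed

\subsection{Proof of Theorem~\ref{thm:low}}

We obtain the first term from the depletion of state $1$ and the second from the depletion of state $e_1$. Throughout, $n$ is large in terms of $\varepsilon$.

\paragraph{A set that empties slowly} Put $J=\lceil10/\varepsilon\rceil$ and $t=\sigma/(2J)$. We claim that some $U\subset V$ satisfies
\begin{equation}\label{eq:U}
\langle\one_U,R_t\one_U\rangle\ge\frac1{256}+n^{-\varepsilon/8}|U|.
\end{equation}
Since $R_\sigma=R_{\sigma/2}^2$, the Cauchy--Schwarz inequality gives $\sum_x\|R_{\sigma/2}(x,\cdot)\|\ge1/2$. Khintchine's inequality states that $\E|\sum_ia_i\psi_i|\ge\|a\|/2$ for independent uniform signs $\psi_i$. So there are vectors $\psi,\psi'\in\{\pm1\}^V$ with $\langle\psi',R_{\sigma/2}\psi\rangle\ge1/4$. One of them, say $\psi$, has $\|R_{\sigma/4}\psi\|\ge1/2$.

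Divide $[0,\sigma/4]$ into $J$ intervals of length $t/2$, and put $\theta=(2\sqrt n)^{-1/J}$. The norm $\|R_s\psi\|$ is nonincreasing and at most $\sqrt n$. So at the start of one of the intervals, $f=R_s\psi$ satisfies
\[
\|R_{t/2}f\|\ge\max\{1/2,\ \theta\|f\|\}.
\]
Write $f=\int_0^2(\one_{\{f>u\}}-\one_{\{f<-u\}})\,du$. These level sets have at most $\min\{n,\|f\|^2/u^2\}$ elements and are empty for $u>\|f\|$. The square roots of their sizes therefore have total integral at most $(2+\log n)\|f\|$. If every $U$ satisfied
\[
\|R_{t/2}\one_U\|<\frac1{16}+\frac{\theta\sqrt{|U|}}{4+2\log n},
\]
we would get $\|R_{t/2}f\|<1/4+\theta\|f\|/2$, a contradiction. Squaring the reverse inequality gives~\eqref{eq:U}.

\paragraph{Phase 1: Depletion of state $1$} Let $A$ and $B$ be the initial sets of negative and positive tokens, named by their initial positions. Let $X_v$ be the trajectory of token $v$. For $\phi:V\to[-1,1]$, the process $m_v(s)=P_{t-s}\phi(X_v(s))$ is a martingale. Its expected quadratic variation is at most $\E\phi(X_v(t))^2$. Let $t_v$ be the minimum of $t$ and the time at which $v$ is annihilated, and put
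\[
Y=\sum_{v\in A}m_v(t_v)-\sum_{v\in B}m_v(t_v).
\]
Let $\Delta_v$ be the jump of $m_v$ at the annihilation of $v$, or $0$ if $v$ survives until time $t$. When $v\in A$ and $w\in B$ annihilate, $w$ arrives at the node that $v$ has just left. Thus $m_v(t_v)-m_w(t_w)=\Delta_v$.

Let $Z$ be the sum of $\phi$ over the positions of the negative tokens at time $t$, minus the same sum for the positive tokens. We obtain
\begin{equation}\label{eq:Z}
Z=Y-\sum_{v\in A}\Delta_v,\qquad
\operatorname{Var}(Y\mid A,B)\le2\sum_{v\in A\cup B}P_t(\phi^2)(v).
\end{equation}
The variance bound holds because at most two of the martingales jump at once.

Now take $\phi=\one_U$ and $a=\min\{|U|,\lceil n^{1-\varepsilon/2}\rceil\}$. Let $A$ consist of the $a$ nodes of $U$ at which $R_t\one_U$ is largest. By~\eqref{eq:U},
\[
z:=\sum_{v\in A}R_t\one_U(v)\ge\max\{1/256,\ n^{-\varepsilon/8}a\}.
\]
Let $B$ be a uniform set of $a+k$ nodes outside $A$, and let all other tokens be neutral. The density of $B$ is $\rho=(a+k)/(n-a)=O(n^{-\varepsilon/2})$. For either value of the minimum defining $a$, we have $k|U|/n\le n^{-\varepsilon/2}a$ and $a|U|/n\le n^{-\varepsilon/4}a^2\le z^2$. Hence
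\[
\E Y=\sum_{v\in A}P_t\phi(v)-\rho\sum_{v\notin A}P_t\phi(v)=(1+\rho)z-k|U|/n=(1+o(1))z.
\]
In particular, each of the two terms in the middle expression is at most $z+a|U|/n\le Cz^2$. Since $B$ is sampled without replacement, the second of them bounds the variance of $\E(Y\mid B)$. With~\eqref{eq:Z}, this gives $\E Y^2\le Cz^2$.

The set $B$ is independent of the clocks. So at each jump of $v\in A$, the token met by $v$ belongs to $B$ with conditional probability at most $\rho$, given the clocks. Thus $\E\Delta_v^2$ is at most $\rho$ times the expected quadratic variation of $m_v$, and
\[
\E\Big(\sum_{v\in A}\Delta_v\Big)^2\le a^2\rho=o(z^2).
\]
It follows that $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge c$. If $Z>0$, a negative token is present at time $t$. We conclude that
\begin{equation}\label{eq:sig}
T^*(k)\ge ct\ge c_\varepsilon\sigma.
\end{equation}

\paragraph{Phase 2: Depletion of state $e_1$} We must rule out that the positive tokens sweep most of the graph in a short time.

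\begin{lemma}\label{lem:tail}
Let $\tau,\theta,u>0$ and suppose that $\mu\{X:\kappa(X)>\theta\}\le u$. For every set $B$ of $k$ tokens,
\[
\P(\kappa(B)>3u)\le2^k(3/4)^{u/\theta}.
\]
\end{lemma}

\begin{proof}
Work on a grid. Call $(x,s)$ \emph{light} if a walk $X$ started from $x$ at time $s$ has $\kappa(X[s,\tau])\le\theta$ with probability at least $1/2$. By the Markov property, a stationary walk visits a point that is not light with probability at most $2u$. Write $\Gamma^\circ$ for the set of light points of $\Gamma$. Then $\kappa(B)\le2u+\kappa(B^\circ)$, so it suffices to prove
\begin{equation}\label{eq:mgf}
\E(4/3)^{\kappa(B^\circ)/\theta}\le2^k.
\end{equation}

Consider first a single walk $X$, with any starting node. Let $s_1$ be the time of its first visit to a light point. Let $s_{i+1}$ be the first time $s>s_i$ at which it is at a light point and $\kappa(X[s_i,s])>\theta$. Given the past at $s_i$, the time $s_{i+1}$ exists with probability at most $1/2$. The light points visited during $[s_i,s_{i+1})$ have $\kappa\le\theta$. Hence $\E(4/3)^{\kappa(X^\circ)/\theta}\le\sum_{i\ge1}(2/3)^i=2$.

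For several tokens, we compute $\kappa(B^\circ)$ as follows. Start with mass $1/n$ at each node and let it evolve by $P_t$. At each grid time, remove the mass at the light points occupied by $B$. The total mass $w$ removed is $\kappa(B^\circ)$. Let $\Phi_s(S,g)$ be the expectation of $(4/3)^{w/\theta}$ when this procedure starts at grid time $s$, with tokens on $S$ and mass $g$. This is increasing in $g$.

We claim that $\Phi_s(S,g)\le\prod_{x\in S}\Phi_s(\{x\},g)$, and use backward induction on $s$. The factor due to the removal at time $s$ is a product over $x\in S$. Let $g'$ be the mass at the next grid time $s+h$. By the induction hypothesis and Lemma~\ref{lem:comp}, the remaining factor is at most
\[
\prod_{x\in S}\sum_yP_h(x,y)\,\Phi_{s+h}(\{y\},g').
\]
For each $x$, the mass $g'$ is at most what it would be if $S$ were $\{x\}$. This proves the claim, and with it~\eqref{eq:mgf}.
\end{proof}

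Put $m=\lceil C_2\max\{1,k^{-1}\log\log n\}\rceil$, where $C_2$ is a large absolute constant, and put $\tau=M_k/(4m)$. If $\tau<8\sigma/(\varepsilon\log n)$, the theorem follows from~\eqref{eq:sig}. So assume the contrary. We show that then $T^*(k)\ge cM_k\log n$.

Take $Q'$ from Lemma~\ref{lem:aug}, applied with $\tau/4$. Then $\|P'_\tau-\Pi\|\le e^{-4}$, and a stationary walk is touched within time $\tau$ with probability at most $\omega=2n^{\varepsilon/2-1}$. Note that $(k+1)\omega\le4n^{-\varepsilon/2}$. Since $3m\tau<M_k$, we have $p'_k(3m\tau)\le1/2+o(1)$. By~\eqref{eq:boost}, $p'_k(\tau)\le4/m$, and hence $p_k(\tau)\le5/m$. By~\eqref{eq:p},
\begin{equation}\label{eq:small}
\E\min\{1,k\kappa(X)\}\le10/m.
\end{equation}

Start the process with a uniform set $B$ of $k$ positive tokens, and all other tokens in state $e_1$. Consider $L=\lfloor m\log n/700\rfloor$ consecutive intervals of length $\tau$, and let $\kappa_r$ now denote $\kappa(B)$ in interval $r$. Put $u=10^{-8}$ and $\theta=10/(ukm)\le1/k$. By~\eqref{eq:small}, Lemma~\ref{lem:tail} applies. For large $C_2$ it gives
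\[
\P(\kappa_r>3u)\le2^k(3/4)^{u^2km/10}\le(\log n)^{-2}.
\]
Each token of $B$ is a stationary walk, so a union bound and~\eqref{eq:small} give $\E\kappa_r\le10/m$. Thus, with probability at least $3/4-o(1)$,
\begin{equation}\label{eq:good}
\max_{r\le L}\kappa_r\le3u,\qquad\sum_{r\le L}\kappa_r\le40L/m.
\end{equation}

Fix trajectories of $B$ that satisfy~\eqref{eq:good}. We bound from below the probability that an independent stationary walk avoids them. From now on, normalize the inner product so that $\|\one\|=1$. Let $K_r$ be the transition matrix, over interval $r$, of a walk that is killed when it collides with $B$ or is touched. Then $D_r=P'_\tau-K_r$ is nonnegative, and
\[
d_r:=\langle\one,D_r\one\rangle\le\kappa_r+\omega\le4u.
\]
At most a fraction $\sqrt{d_r}$ of the rows of $D_r$ have sum above $\sqrt{d_r}$. Since $D_r\le P'_\tau$, these rows form a matrix of norm at most $d_r^{1/4}+e^{-4}$. The other rows form a matrix of norm at most $d_r^{1/4}$, by Schur's test. Hence $\|K_r-\Pi\|\le2d_r^{1/4}+2e^{-4}\le1/8$.

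Suppose that $f=a(\one+g)$, where $a>0$, $g\perp\one$ and $x:=\|g\|\le1$. Write $K_rf=a'(\one+g')$ in the same way. Both $D_r\one$ and $D_r^{\mathsf T}\one$ have norm at most $\sqrt{d_r}$, so
\[
a'/a\ge1-d_r-x\sqrt{d_r}\ge1/2,\qquad\|g'\|\le2\sqrt{d_r}+x/4\le1.
\]
Iterate from $f=\one$, and let $x_r$ be the value of $x$ just before $K_r$ is applied. The second inequality and Minkowski's inequality give $\sum x_r^2\le9\sum d_r$. Therefore
\[
\langle\one,K_1\cdots K_L\one\rangle\ge\exp\Big(-2\sum_r(d_r+x_r\sqrt{d_r})\Big)\ge\exp\Big(-8\sum_rd_r\Big)\ge n^{-1/2}.
\]

Now condition on $\mathcal A$, as in the proof of Lemma~\ref{lem:many}. A neutral token has no contact with $B$ with the same probability as a walk avoids $B$. So the number of neutral tokens that have not met $B$ by time $L\tau$ has conditional mean at least $\sqrt n$.

Between the moves of $B$, the neutral tokens perform an interchange process on the remaining nodes. At a move of $B$ to a new node, the token on that node is met. Backward induction with Lemma~\ref{lem:comp} shows that the events of not being met are pairwise negatively correlated. By Chebyshev's inequality, some token is still in state $e_1$ with conditional probability at least $1-n^{-1/2}$. Hence $T^*(k)\ge L\tau/2\ge cM_k\log n$. Together with~\eqref{eq:sig}, this proves the theorem.\qed

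\section{Application to Particular Graphs}\label{sec:app}

The corollary and the propositions of this section are proved in Appendix~\ref{app:ex}.

\subsection{Transitive Graphs and Tori}

Call $Q$ \emph{transitive} if the permutations that preserve the rates act transitively on $V$. In this case the order of the convergence time can be read off the spectrum.

\begin{corollary}\label{cor:tr}
Fix $\varepsilon>0$. If $Q$ is transitive and $\log\log n\le k\le n^{1-\varepsilon}$, then
\[
T^*(k)=\Theta\Big(\Big(\frac1{\lambda_2}+\frac1k\sum_{i\ge2}\frac1{\lambda_i}\Big)\log n\Big).
\]
\end{corollary}

For the complete graph with rates $1/(n-1)$, the order is $(n/k)\log n$. For the torus of fixed dimension $d$ with unit rates, it is
\[
n^2\log n\quad(d=1),\qquad
\Big(n+\frac{n\log n}{k}\Big)\log n\quad(d=2),\qquad
\Big(n^{2/d}+\frac nk\Big)\log n\quad(d\ge3).
\]

\paragraph{Starts with no undecided nodes} Theorem~\ref{thm:low} uses configurations with neutral tokens. Without them we have the following bounds, where $q_{\max}=\max_x\sum_yq_{xy}$.

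\begin{proposition}\label{pro:pure}
Let $k\le n/4$ have the same parity as $n$. Among the configurations with margin $k$ that use only the states $0$ and $1$, the maximum of $\E T$ is at least $n/(32kq_{\max})$. On the torus of fixed dimension $d$, with $k\le n^{1-\varepsilon}$, it is $\Omega(n^{2/d}\log n)$.
\end{proposition}

For these starts, Theorem~\ref{thm:up} is therefore sharp on tori whenever $k\le n^{1-\varepsilon}$ and the relaxation term dominates. On regular expanders it is sharp up to a factor $O(\log n)$.

\subsection{Cliques with Pendant Nodes}

Attach a leaf to every node of a clique of size $n/2$, with unit rates. Then $\trel\le3$. Two walks inside the clique collide at rate $2$, so $M_1=O(1)$. Thus $T^*(k)=O(\log n)$ for every $k$. For $k\le n/2$, taking $S$ to be a set of $k$ leaves shows that $\delta_k\le k/(n-k)$. The bound of~\cite{DV} is therefore too large by a factor of order at least $n/k$.

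There can be a gain even when $k/n$ is a fixed constant in $(0,1)$. Attach one leaf to a clique of size $n-1$. The eigenvalue $\lambda_2=1$ has a unit eigenvector of $\ell^1$ norm at most $2$, and $\lambda_3\ge n-1$. So $\sigma=O(1)$, while $M_k=O(1/k)$. Hence $T^*(k)=O(1)$, whereas the bounds of~\cite{DV,SCHK,RSSV} are all $\Omega(\log n)$.

\subsection{Stars of Cliques}

Take $r+1$ cliques of size $\ell=n/(r+1)$, and call one of them central. Join each node of the central clique to each node outside it with rate $1/\ell$. Let the rates inside the cliques be equal, and sufficiently large in terms of $n$.

\begin{proposition}\label{pro:range}
If $r=1$, then $\sigma=\Theta(\log n)$ and $T^*(k)=O(\log(2n/k))$ for all $k$. If $r=\lfloor c\log\log n/\log\log\log n\rfloor$ and $2\le k\le r/4$, then $M_k\ge r/(16k)$ and $T^*(k)=O(\log n)$.
\end{proposition}

Thus the condition $k\le n^{1-\varepsilon}$ in Theorem~\ref{thm:low} cannot be relaxed. For $k\ge2$, the factor $\min\{1,k/\log\log n\}$ is optimal up to $O(\log\log\log n)$.

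\section{Conclusion}\label{sec:conc}

The expected convergence time of binary interval consensus is $O(\sigma+M_k\log n)$. On every graph, this is the order of its worst case for $\log\log n\le k\le n^{1-\varepsilon}$. We have not determined the exact order outside this range, where a different formula is needed. For $k>n/2$ the bound of~\cite{DV} can be smaller than ours, and we have made no attempt to match its explicit constant. It also remains open whether Theorem~\ref{thm:low} holds on every graph when the start has no undecided nodes.

\appendix

\section{Proof of Lemma~\ref{lem:par}}\label{app:par}

The trace of $R_t$ is at least $e^{-\lambda_2t}$, and each entry is at most $e^{-\lambda_2t}$ in absolute value. This gives the bounds on $\sigma$.

Next let $\tau=\trel+\tav/k$ and $g(x)=\int_0^\tau P_{2s}(x,x)\,ds$. Then $\sum_xg(x)\le\tau+\tav/2\le2k\tau$. So the set $W=\{x:g(x)\le4k\tau/n\}$ has at least $n/2$ elements. For independent stationary walks $X_0,\dots,X_k$, put
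\[
Z=\sum_{i=1}^k\int_0^\tau\one\{X_0(s)=X_i(s)\in W\}\,ds.
\]
We have $\E Z\ge k\tau/(2n)$. Two walks started at $x$ spend an expected time $g(x)$ together during $[0,\tau]$. So the terms of $\E Z^2$ with equal indices sum to at most $(8k\tau/n)\E Z$. Given $X_0$, the summands of $Z$ are independent and have mean at most $\tau/n$. So the other terms sum to at most $(k\tau/n)\E Z$. Hence $p_k(\tau)\ge(\E Z)^2/\E Z^2\ge1/18$, and~\eqref{eq:boost} gives $M_k\le C\tau$.

Finally, let $k\le n/2$. Choose an eigenvector $f$ for $\lambda_2$ that is positive on at most $n/2$ nodes. Its positive part satisfies $\langle f_+,\Lambda f_+\rangle\le\lambda_2\|f_+\|^2$, so $\delta_k\le\lambda_2$. Put $\tau=1/\delta_k\ge\trel$, and let $B$ be a uniform set of $k$ tokens. Multiplying the norms of the killed transition matrices between the moves of $B$ gives $1-\kappa(B)\le e^{-\delta_k\tau}=1/e$. On the other hand,
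\[
\E\kappa(B)\le\E\min\{1,k\kappa(X)\}\le2p_k(\tau).
\]
So $p_k(\tau)\ge1/4$, and~\eqref{eq:boost} applies again.\qed

\section{Proofs for Particular Graphs}\label{app:ex}

\subsection{Proof of Corollary~\ref{cor:tr}}

All rows of $R_t$ have the same $\ell^1$ norm, which is at least the eigenvalue $e^{-\lambda_2t}$. So $\sigma\ge\trel\log(4n)$.

Let $t=\max\{\trel,M_k\}$. Two independent stationary walks spend an expected time $2t/n$ together during $[0,2t]$. In the time $t$ after a collision, they spend an expected time $\frac1n\int_0^t\operatorname{tr}P_{2s}\,ds\ge0.4\,\tav/n$ together. Hence
\[
1/2\le p_k(t)\le kp_1(t)\le5kt/\tav.
\]
The corollary now follows from Theorems~\ref{thm:up} and~\ref{thm:low}.\qed

\subsection{Proof of Proposition~\ref{pro:pure}}

Take any such configuration, and change $k$ nodes from $0$ to $1$ to obtain margin $-k$. Run both configurations with the same clocks. At all times their signs differ on at most $2k$ nodes. The number of nodes whose states differ can grow only at a ring involving one of these nodes, and then by at most one. At time $t=n/(8kq_{\max})$, its expectation is at most $k+2kq_{\max}t\le n/2$.

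If both processes have converged, their states differ on all $n$ nodes. So one of them has not converged by time $t$ with probability at least $1/4$. The first claim follows by the symmetry between the two opinions.

On the torus of side $\ell$, use~\eqref{eq:Z} with $\phi(x)=\cos(2\pi x_1/\ell)$, an eigenvector for $\lambda_2$. Put the negative tokens on the $(n-k)/2$ nodes at which $\phi$ is largest. Then
\[
\E Y\ge cne^{-\lambda_2t},\qquad\operatorname{Var}Y\le2n,\qquad\sum_{v\in A}|\Delta_v|\le\pi n/\ell.
\]
Choose $t$ such that $e^{-\lambda_2t}=n^{-\gamma}$, where $\gamma=\frac12\min\{\varepsilon,1/d,1/2\}$. Then $Z>k$ with probability tending to $1$, whereas $T\le t$ implies $|Z|\le k$.\qed

\subsection{Proof of Proposition~\ref{pro:range}}

Let the inner rates tend to infinity with $n$ fixed. In the limit, tokens in the same clique meet arbitrarily often between consecutive rings of the outer edges. It suffices to bound the probability of convergence by a given time in this limit. For large inner rates, $\lambda_2$ is the spectral gap of a star with $r$ leaves, so $\trel\le1$.

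Let $r=1$. The graph is transitive and $\lambda_2=2$, so $\sigma=\Theta(\log n)$. While $i\ge1$ negative tokens remain, the $i+k$ positive tokens are all in the other clique. Each of them crosses at rate $1$, and every crossing causes an annihilation. After the last annihilation, one more crossing completes the process. So $\E T\le1+\sum_{i=1}^{n-k}1/(i+k)=O(\log(2n/k))$.

Now take $r$ as in the second claim. Two independent stationary walks share a clique by time $t$ with probability at most $(1+4t)/(r+1)$. This gives $M_k\ge r/(16k)$. Also $p_{r+1}(1)\ge1/2$. By Lemma~\ref{lem:bulk}, with high probability at most $r$ negative tokens remain after time $C\log n$.

The cliques of two given tokens form a Markov chain with total jump rate at most $2r$. Each move of one token to an adjacent clique has rate at least $1/2$. So any prescribed sequence of at most $2r+2$ such moves is carried out in unit time with probability at least $e^{-Cr\log r}$.

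A sequence that brings a negative and a positive token into the same clique causes an annihilation. When no negative token is left, prescribe that one positive token goes to the central clique and stays there while a second one visits all the other cliques. Meanwhile every token either visits the central clique or stays in one outer clique, so it meets one of the two. Hence $T^*(k)\le C\log n+e^{Cr\log r}$, which is $O(\log n)$ if $c$ is small.\qed

\end{document}
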